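\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title{Dynamical cancellation in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finitely generated field of characteristic $p>0$, and let
$\varphi\in K(x)$ be nonconstant. We prove that there is an integer $s$
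such that two points of $\bP^1(K)$ with the same image under some
iterate of $\varphi$ already have the same image under $\varphi^s$. More
generally, we answer the Preimages Question of Matsuzawa, Meng, Shibata,
and Zhang over $K$, for points of bounded degree and for every
surjective endomorphism of $(\bP^1)^\ell$. No separability or tameness is
assumed. We also exhibit a polynomial over $\bF_p$ for which
cancellation fails over every local field of characteristic $p$, so that
the local method used in characteristic zero cannot give these results.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a field, and let $\Phi:X\to X$ be a surjective endomorphism
of a projective variety over $K$. We denote the $n$-th iterate of $\Phi$
by $\Phi^n$. A closed subset $Y\subseteq X$ is \emph{invariant} if
$\Phi(Y)\subseteq Y$, and the \emph{degree} of a point $P\in X(\Kbar)$
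is $[K(P):K]$.

An invariant subset gives rise to an increasing sequence
\[
Y\subseteq\Phi^{-1}(Y)\subseteq\Phi^{-2}(Y)\subseteq\cdots,
\]
which usually acquires new components at every step. For $K$ a number
field, Matsuzawa, Meng, Shibata, and Zhang \cite[Question~8.4(1)]{MMSZ}
asked whether it nevertheless stops acquiring new points of any given
degree. This is known as the \emph{Preimages Question}. When
$\Phi=\varphi\times\varphi$ and $Y$ is the diagonal, it asks for an
integer $s$ such that $\varphi^n(a)=\varphi^n(b)$ implies
$\varphi^s(a)=\varphi^s(b)$. For rational points $a$ and $b$, that
statement is the \emph{Cancellation Conjecture} of Bell, Matsuzawa, and
Satriano \cite[Conjecture~1.4]{BMS}.

In \cite{BMS}, cancellation is proved for curves and for \'etale maps
over number fields. The Preimages Question for rational points was then
answered for $\bP^1\times\bP^1$ by Matsuzawa and Sano \cite{MS}, and for
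$(\bP^1)^\ell$ by Zhong \cite{Zhong}, whose argument covers all finitely
generated fields of characteristic zero. The underlying cancellation
theorem on $\bP^1$ is local. It holds over $p$-adic fields of good
reduction, and its proof conjugates the map to a power map near each
superattracting fixed point.

The same questions make sense over global function fields, where, as far
as we know, they have remained open even for $\bP^1$. In characteristic
$p$, a map need not be conjugate to a power map near a wildly ramified
fixed point, and we shall see that the local statement is in fact false.
The global statement, however, is true. Here is the basic case of our
main result.

\begin{theorem}\label{cancel}
Let $K$ be a finitely generated field of characteristic $p>0$, let
$\varphi\in K(x)$ be nonconstant, and let $D\geq1$. Then there is an
integer $s\geq0$ with the following property. If $a,b\in\bP^1(\Kbar)$
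satisfy $[K(a,b):K]\leq D$ and $\varphi^n(a)=\varphi^n(b)$ for some
$n\geq0$, then
\[
\varphi^s(a)=\varphi^s(b).
\]
\end{theorem}

Together with \cite[Proposition~2.7]{Zhong}, this establishes
cancellation on $\bP^1$ over every finitely generated field. Our main
result, Theorem~\ref{preimages}, extends Theorem~\ref{cancel} to all
invariant subvarieties of all surjective endomorphisms of
$(\bP^1)^\ell$.

The proof starts from the fact that a counterexample to
Theorem~\ref{cancel} would produce an infinite tower of curves above the
diagonal, each with infinitely many points of bounded degree. Passing to
such a tower and studying its genus and gonality is a familiar strategy;
compare Cadoret and Tamagawa \cite{CT}. If the genus ever exceeds~$1$,
we use a height inequality of Szpiro and Kim, with a separate argument
for isotrivial curves. The main difficulty is to exclude towers of genus
at most~$1$ when the ramification may be wild. Over $\bC$, Pakovich
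\cite{Pak18,Pak20} showed that fiber products of small genus force
Galois closures of genus at most~$1$. We prove a form of this principle
for infinite towers that needs no information about ramification.

We mention two consequences. The first bounds the number of points of
small degree in a fiber, independently of the iterate and the fiber.

\begin{cor}\label{fibers}
Let $K$, $\varphi$, and $D$ be as in Theorem~\ref{cancel}. Then there is
a constant $B$ such that, for all $n\geq0$ and all
$\alpha\in\bP^1(\Kbar)$, the set $\varphi^{-n}(\alpha)$ contains at most
$B$ points of degree at most $D$ over $K$.
\end{cor}

The second applies, for example, to the endomorphism of $\bP^\ell$
obtained as the $\ell$-th symmetric power of a rational function.

\begin{cor}\label{quotients}
Let $K$ be as in Theorem~\ref{cancel}, let $\pi:(\bP^1)^\ell\to X$ be a
finite surjective morphism, and let $\Phi$ and $\Psi$ be surjective
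endomorphisms of $(\bP^1)^\ell$ and $X$ with
$\pi\circ\Phi=\Psi\circ\pi$, all defined over $K$. Let $Y\subseteq X$ be
closed and $\Psi$-invariant, and let $D\geq1$. Then there is an integer
$s$ such that $\Psi^s(P)\in Y$ for every $P\in X(\Kbar)$ of degree at
most $D$ whose forward orbit meets $Y$.
\end{cor}

Section~\ref{terminology} fixes notation and states the results that we
quote. The main theorem is stated and proved in Section~\ref{main}, and
the corollaries are deduced in Section~\ref{apply}.
Section~\ref{local} gives the counterexample over local fields, and
Section~\ref{questions} describes two problems that we leave open.

\section{Notation and terminology}\label{terminology}

Throughout, $k$ denotes an algebraically closed field of characteristic
$p>0$. A \emph{function field} over $k$ is a finitely generated
extension $F/k$ of transcendence degree~$1$, and $g(F)$ is its genus.
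The genus of an irreducible curve is that of its function field. Purely
inseparable extensions preserve the genus, so the Riemann--Hurwitz
formula gives
\begin{equation}\label{RH}
g(F')-1\geq [F':F]_{\mathrm{sep}}\,\bigl(g(F)-1\bigr)
\end{equation}
for every finite extension $F'/F$. If $F=F_1F_2$ is a compositum of
function fields and $n_i=[F:F_i]$, then Castelnuovo's inequality
\cite[Theorem~3.11.3]{Stichtenoth} says that
\begin{equation}\label{Cast}
g(F)\leq n_1g(F_1)+n_2g(F_2)+(n_1-1)(n_2-1).
\end{equation}

Let $K$ be a function field over $k$. For a finite extension $L/K$ and
$a\in\bP^1(L)$, put $\deg_La=[L:k(a)]$ if $a\notin\bP^1(k)$, and
$\deg_La=0$ otherwise. The \emph{height} $h(a)=\deg_La/[L:K]$ does not
depend on $L$, and replacing $K$ by a finite extension multiplies it by
a constant. For a pair $P=(a,b)$ we put $h(P)=h(a)+h(b)$. If
$\varphi\in\Kbar(x)$ has degree $d\geq2$, then the usual telescoping
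argument \cite{CS} gives a constant $c_\varphi$ such that
\begin{equation}\label{tele}
\bigl|d^{-n}h(\varphi^n(a))-h(a)\bigr|\leq c_\varphi
\qquad\text{for all $n\geq0$ and $a\in\bP^1(\Kbar)$.}
\end{equation}

Now suppose instead that $K$ is finitely generated over $\bF_p$, with
transcendence basis $t_1,\dots,t_r$. Let $k_j$ be the algebraic closure
in $\Kbar$ of $\bF_p(t_i:i\neq j)$. Then $Kk_j$ is a function field over
$k_j$ with algebraic closure $\Kbar$. Let $h_j$ be the height on
$\bP^1(\Kbar)$ relative to $k_j(t_j)$, and put $h=h_1+\dots+h_r$. This
function again satisfies \eqref{tele}. If $a$ is a root of the
irreducible polynomial $f\in\bF_p[t_1,\dots,t_r,x]$, then
$h_j(a)=\deg_{t_j}f/\deg_xf$, because the irreducible factors of $f$ in
$k_j[t_j,x]$ are all conjugate. It follows that $h$ has the
\emph{Northcott property}: only finitely many points have bounded height
and bounded degree over $K$.

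\begin{definition}\label{def:chain}
Let $\varphi$ be a rational function of degree at least~$2$ over an
algebraically closed field, and let $\Delta\subseteq\bP^1\times\bP^1$ be
the diagonal. The \emph{merging time} of a pair $(a,b)$ is the least
$n\geq0$ with $\varphi^n(a)=\varphi^n(b)$, if there is one. A
\emph{chain} for $\varphi$ is a sequence $(C_n)_{n\geq0}$ of irreducible
closed curves in $\bP^1\times\bP^1$ such that
\[
C_0=\Delta,\qquad C_1\neq\Delta,\qquad
(\varphi\times\varphi)(C_{n+1})=C_n\quad\text{for all $n\geq0$.}
\]
\end{definition}

The curves in a chain are distinct, since $C_n$ first reaches $\Delta$
after $n$ steps. Given a chain, we write $d$ for the degree of $\varphi$
and $q$ for its separable degree. As $C_1\neq\Delta$, the map $\varphi$
is not injective, so $q\geq2$.

Let $x_n$ and $y_n$ be the coordinate functions on $C_n$. Since
$\varphi^n(x_n)=\varphi^n(y_n)$ is nonconstant, they have the same
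degree, which we call $\delta_n$, and the same inseparable degree. They
generate the function field of $C_n$, so they are not both $p$-th
powers. Hence both are separable. For $n\geq m$, the composite of
$C_n\to C_m$ with $x_m$ is $\varphi^{n-m}\circ x_n$, and therefore
\begin{equation}\label{degrees}
\deg(C_n\to C_m)=d^{n-m}\frac{\delta_n}{\delta_m},\qquad
\deg_{\mathrm{sep}}(C_n\to C_m)=q^{n-m}\frac{\delta_n}{\delta_m}.
\end{equation}

We shall use four known theorems. Let $K$ be a function field over $k$.
A curve over $\Kbar$ is \emph{isotrivial} if it is birational to a curve
defined over $k$. A rational function is \emph{isotrivial} if it is
$\PGL_2(\Kbar)$-conjugate to an element of $k(x)$.

\begin{theorem}[Szpiro \cite{Szpiro}, Kim \cite{Kim}]\label{SK}
Let $K$ be a function field over $k$, let $X/K$ be a smooth projective
geometrically connected curve of genus at least~$2$ that is not
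isotrivial, let $u:X\to\bP^1$ be a morphism over $K$, and let $D\geq1$.
Then there is a constant $c$ such that
\[
h(u(Q))\leq c\,\bigl(g(L)+1\bigr)
\]
whenever $[L:K]\leq D$ and $Q\in X(L)$.
\end{theorem}

See also \cite[Theorem~5]{KimSurvey}. These sources bound the height
attached to the canonical class, which suffices because that class is
ample. By \eqref{Cast}, the statement above may be checked after a
finite extension of $K$. One may therefore assume that $X$ is
semistable and, after passing to $K^{1/p^e}$ with $p^e\geq D$, that the
points in question are separable.

For a place $v$ of $K/k$, let $\bC_v$ be the completion of an algebraic
closure of $K_v$. A rational function has \emph{potentially good
reduction} at $v$ if some $\PGL_2(\bC_v)$-conjugate of it reduces to a
map of the same degree.

\begin{theorem}[Baker \cite{Baker}; see also \cite{PST}]\label{Baker}
Let $K$ be a function field over $k$. If $\varphi\in K(x)$ has degree at
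least~$2$ and has potentially good reduction at every place of $K/k$,
then $\varphi$ is isotrivial.
\end{theorem}

We write $[\zeta]$ for the Dirac mass at a point $\zeta$ of the
Berkovich line over $\bC_v$.

\begin{theorem}[{Favre and Rivera-Letelier
\cite[Th\'eor\`emes~A and~E]{FRL}}]\label{FRL}
Let $\varphi\in\bC_v(x)$ have degree $d\geq2$, and let $\zeta$ be a
point of type~II. Then the measures $d^{-n}(\varphi^n)^*[\zeta]$
converge weakly to the equilibrium measure of $\varphi$. If that measure
has an atom, then $\varphi$ has potentially good reduction.
\end{theorem}

The last result is Dickson's classification, for which we refer to
\cite{Faber}.

\begin{theorem}\label{Dickson}
Every finite subgroup of $\PGL_2(k)$ of order greater than $60$ is of
one of the following types:
\begin{enumerate}
\item cyclic of order $m$ or dihedral of order $2m$, where $p\nmid m$;
\item conjugate to the group $V\rtimes\mu_m$ of maps
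$z\mapsto\omega z+v$ with $\omega\in\mu_m$ and $v\in V$, where
$p\nmid m$ and $V\subseteq k$ is a nonzero finite additive subgroup
stable under $\mu_m$;
\item isomorphic to $\PSL_2(\bF_{p^a})$ or $\PGL_2(\bF_{p^a})$, where
$p^a\geq5$.
\end{enumerate}
\end{theorem}

\section{Proof of main result}\label{main}

The general form of Theorem~\ref{cancel} is the following.

\begin{theorem}\label{preimages}
Let $K$ be a finitely generated field of characteristic $p>0$, let
$\Phi$ be a surjective endomorphism of $(\bP^1)^\ell$ over $K$, let $Y$
be a closed subset with $\Phi(Y)\subseteq Y$, and let $D\geq1$. Then
there is an integer $s\geq0$ with the following property. If
$P\in(\bP^1)^\ell(\Kbar)$ has degree at most $D$ and $\Phi^n(P)\in Y$
for some $n\geq0$, then
\[
\Phi^s(P)\in Y.
\]
\end{theorem}

We shall prove Theorem~\ref{cancel} first and then deduce
Theorem~\ref{preimages} from it. We begin with towers of curves of genus
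at most~$1$.

The following conventions are in force through the proof of
Proposition~\ref{lowchain}. Let $\Omega$ be an algebraic closure of
$k(t)$. By a \emph{field} we mean a perfect subfield of $\Omega$ that
properly contains $k$; thus all extensions of fields are separable and
algebraic. A \emph{curve field} is the perfect closure of a function
field, and its genus is the genus of that function field. The finite
extensions of the perfect closure of $F$ correspond to the finite
separable extensions of $F$, compatibly with degrees, composita, Galois
groups, and genera. In particular, \eqref{RH} and \eqref{Cast} apply to
the finite extensions of any curve field.

We call a field \emph{deep} if it has infinite degree over one, and
hence every, curve field that it contains. We call it \emph{low} if
every curve field that it contains has genus at most~$1$.

\begin{lemma}\label{hull}
Let $M$ be a deep, low field. Then among the low fields containing $M$
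there is one, denoted $\widehat M$, that contains all the others.
\end{lemma}

\begin{proof}
A directed union of low fields is low. It therefore suffices to show
that $M_1M_2$ is low whenever $M_1$ and $M_2$ are low fields containing
$M$. Fix a curve field $F\subseteq M$. Every curve field in $M_1M_2$
lies in a field $A=A_1A_2$, where $A_i$ is a curve field with
$F\subseteq A_i\subseteq M_i$. We must show that $g(A)\leq1$.

Put $r=[A:F]$, and let $B$ be a curve field with
$F\subseteq B\subseteq M$. The fields $A_iB\subseteq M_i$ have genus at
most~$1$, they generate $AB$, and $[AB:A_iB]\leq[AB:B]\leq r$. Thus
$g(AB)\leq r^2+1$ by \eqref{Cast}. On the other hand,
$[AB:A]\geq[B:F]/r$ can be made arbitrarily large, because $M$ is deep.
Now \eqref{RH} shows that $g(A)\leq1$.
\end{proof}

We call a deep, low field $N$ \emph{saturated} if $N=\widehat N$. Each
$\widehat M$ is saturated. If $N$ is saturated and $M\subseteq N$ is
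deep, then $\widehat M$ is a low field containing $N$, so
$\widehat M=N$. Automorphisms of $\Omega$ over $k$ preserve genera, and
hence
\begin{equation}\label{rigid}
\tau(M)=M\quad\Longrightarrow\quad\tau(N)=N
\qquad\text{for all $\tau\in\Aut(\Omega/k)$.}
\end{equation}
In particular, a saturated field is Galois over each of its deep
subfields. The next lemma gives a condition under which it is Galois
over a curve field.

\begin{lemma}\label{galois}
Let $N$ be a saturated field and let $r\geq2$. Suppose that
$B_0\subseteq B_1\subseteq\cdots$ are curve fields in $N$ with
$2\leq[B_{j+1}:B_j]\leq r$ for all $j$, and that $N$ has infinite degree
over $M=\bigcup_jB_j$. Then $N$ is Galois over some curve field.
\end{lemma}

\begin{proof}
Suppose first that $N$ contains a curve field $E$ of genus~$1$. Every
finite extension of $E$ in $N$ then has genus~$1$, so it is given by a
separable isogeny. Thus $N/E$ is an abelian extension. We may therefore
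assume that all curve fields in $N$ have genus~$0$.

Since $M$ is deep, $N/M$ is an infinite Galois extension. Let $M'/M$ be
a finite Galois subextension with group $G$; its order may be taken as
large as we wish. After discarding finitely many of the $B_j$, we can
write $M'=E_0M$, where $E_0/B_0$ is Galois of degree $|G|$. Then $G$
acts faithfully on each field $E_j=E_0B_j$, fixing $B_0$, and
$[E_{j+1}:E_j]\leq r$. The inclusions $E_j\subseteq E_{j+1}$ correspond
to separable maps $\theta_j:\bP^1\to\bP^1$ of degree at most $r$, which
are equivariant for faithful actions of $G$ on the successive lines.

By Theorem~\ref{Dickson}, if $|G|$ is large enough, then $G$ has a
subgroup $A$ of order greater than $r$ that is either cyclic of order
prime to $p$ or an elementary abelian $p$-group.

In the first case, choose a coordinate on each line in which $A$ acts by
scalings. The zeros of $\theta_j$ form an $A$-stable set of at most $r$
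points, and so do its poles. Both sets must therefore lie in
$\{0,\infty\}$, and $\theta_j$ has the form $cz^e$ with $e$ an integer
prime to $p$.

In the second case, choose coordinates in which $A$ acts by
translations. The same reasoning shows that $\theta_j$ has no finite
pole, so it is a polynomial. By equivariance, the expression
\[
\theta_j(z+v)-\theta_j(z)-\theta_j(v)+\theta_j(0)
\]
vanishes identically in $z$ for more than $r$ values of $v$. Its degree
in $v$ is at most $r$, so it is zero. Thus $\theta_j$ is a separable
additive polynomial plus a constant.

Each of these two classes of maps is closed under composition and
consists of Galois covers. Hence $M'=\bigcup_jE_j$ is Galois over $E_0$.
Every element of $\Gal(\Omega/E_0)$ therefore preserves the deep field
$M'$, and by \eqref{rigid} it preserves $N$.
\end{proof}

\begin{lemma}\label{abelian}
Let $N$ be a low field that is an infinite Galois extension of a curve
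field $F$. Then $\Gal(N/F)$ has an abelian open subgroup.
\end{lemma}

\begin{proof}
If $N$ contains a curve field $E$ of genus~$1$, then $\Gal(N/EF)$ is
abelian, as in the previous proof. Otherwise every finite continuous
quotient of $U=\Gal(N/F)$ embeds in $\PGL_2(k)$. Choose such a quotient
$G$ with $|G|>60$, and with $p$ dividing $|G|$ if this is possible. It
suffices to show that whenever $U\to G$ factors through another finite
quotient $G'$, the kernel $H$ of $G'\to G$ is abelian.

The normal subgroup $H$ has index greater than $60$. If $G'$ is of
type~(1) in Theorem~\ref{Dickson}, then $H$ is cyclic, and if $G'$ is of
type~(3), then $H$ is trivial. Suppose that $G'=V\rtimes\mu_m$ is of
type~(2). Then $p$ divides $|G|$ by our choice of $G$, so
$V\not\subseteq H$. If $H$ contained a map $z\mapsto\omega z+v$ with
$\omega\neq1$, then taking commutators would show that $H$ contains
$(\omega-1)V=V$. Hence $H\subseteq V$.
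\end{proof}

We can now treat chains of small genus.

\begin{proposition}\label{lowchain}
Let $\varphi\in k(x)$, and let $(C_n)$ be a chain for $\varphi$ in which
every curve has genus at most~$1$. Then $\delta_n$ does not tend to
infinity.
\end{proposition}

\begin{proof}
Suppose that $\delta_n\to\infty$. Embed the tower of function fields
$k(C_n)=k(x_n,y_n)$ in $\Omega$, so that $x_0=y_0$,
$\varphi(x_{n+1})=x_n$, and $\varphi(y_{n+1})=y_n$. Let $F_n$ and $F_n'$
be the perfect closures of $k(x_n)$ and $k(y_n)$. Then
\[
F_0=F_0',\qquad [F_{n+1}:F_n]=[F'_{n+1}:F'_n]=q,\qquad
[F_nF_n':F_n]=\delta_n.
\]
The field $\bigcup_nF_nF_n'$ is deep and low; let $N$ be the saturated
field containing it. The rule $x_n\mapsto x_{n+1}$ defines a
$k$-automorphism of $\bigcup_nk(x_n)$, which we extend to an
automorphism $\sigma$ of $\Omega$. Then $\sigma(F_n)=F_{n+1}$, so
$\sigma$ preserves the deep field $F_\infty=\bigcup_nF_n$. By
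\eqref{rigid}, we have $\sigma(N)=N$.

\begin{claim}\label{tower}
The field $N$ contains curve fields $B_0\subseteq B_1\subseteq\cdots$
satisfying the hypotheses of Lemma~\ref{galois}.
\end{claim}

Suppose first that, for some $r$, there are infinitely many distinct
extensions $A_1,A_2,\dots$ of $F_0$ in $N$ of degree at most $r$. For a
curve field $B$ with $F_0\subseteq B\subseteq N$, put
\[
\rho(B)=\liminf_{i\to\infty}\,[BA_i:B].
\]
Only finitely many $A_i$ lie in $B$, so $2\leq\rho(B)\leq r$. Choose $B$
for which $\rho=\rho(B)$ is minimal, and let $I$ be the infinite set of
indices $i$ with $[BA_i:B]=\rho$. For any curve field $B'$ between $B$
and $N$, we have $[B'A_i:B']\leq\rho$ for $i\in I$, and by minimality
equality holds for all but finitely many $i\in I$. We can therefore
choose $i_1,i_2,\ldots\in I$ successively so that
\[
[BA_{i_1}\cdots A_{i_j}:B]=\rho^j\qquad\text{for all $j$.}
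\]
The fields $BA_{i_j}$ are then linearly disjoint over $B$, and the
fields $B_j=BA_{i_2}A_{i_4}\cdots A_{i_{2j}}$ have the required
properties.

Suppose next that $F_0$ has only finitely many extensions of each degree
in $N$. Since $\delta_n\to\infty$, there is an infinite set $J$ of
indices $n$ such that $\delta_{n+T}\geq\delta_n$ for all $T\geq0$. For
$n\in J$, put
\[
\alpha_n(T)=[F_{n+T}F_n':F_nF_n'],\qquad
\alpha_n'(T)=[F_nF_{n+T}':F_nF_n'].
\]
Both numbers are at most $q^T$, and \eqref{degrees} gives
\[
\alpha_n(T)\,\alpha_n'(T)\geq[F_{n+T}F_{n+T}':F_nF_n']
=q^T\frac{\delta_{n+T}}{\delta_n}\geq q^T.
\]
By a diagonal argument, we may shrink $J$ so that for each $T$ the two
numbers have constant values $\alpha(T)$ and $\alpha'(T)$ for all large
$n\in J$. At least one of the functions $\alpha$ and $\alpha'$ is
unbounded. Exchanging the two coordinates changes neither $N$ nor $F_0$,
so we may assume that $\alpha$ is unbounded.

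For $n\in J$, the fields $\sigma^{-n}(F_nF_i')$ with $0\leq i\leq n$ lie
in $N$ and increase from $F_0$ to $R_n=\sigma^{-n}(F_nF_n')$. Deleting
repetitions, we obtain fields
\[
F_0=B_{n,0}\subsetneq B_{n,1}\subsetneq\cdots\subsetneq R_n
\]
in which every step has degree at most $q$. The number of steps tends to
infinity with $n$, because $[R_n:F_0]=\delta_n$. For fixed $j$ we have
$[B_{n,j}:F_0]\leq q^j$, so there are only finitely many possibilities
for $B_{n,j}$. After shrinking $J$ again, we may assume that for each
$j$ the field $B_{n,j}$ equals a fixed field $B_j$ for all large
$n\in J$. Given $j$ and $T$, any sufficiently large $n\in J$ now yields
\[
[F_TB_j:B_j]\geq[F_TR_n:R_n]=\alpha_n(T)=\alpha(T).
\]
Hence $M=\bigcup_jB_j$ satisfies $[F_TM:M]\geq\alpha(T)$ for all $T$.
Thus $[N:M]=\infty$, and Claim~\ref{tower} is proved.

By Lemma~\ref{galois}, the stabilizer of $N$ in $\Gal(\Omega/F_0)$ is
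open. By \eqref{rigid}, it contains
$\Gal(\Omega/F_\infty)=\bigcap_n\Gal(\Omega/F_n)$. By compactness, it
contains $\Gal(\Omega/F_m)$ for some $m$. Thus $N/F_m$ is Galois, and
applying $\sigma^{-m}$ shows that $N/F_0$ is Galois.

Put $U=\Gal(N/F_0)$ and $U_n=\Gal(N/F_n)=\sigma^nU\sigma^{-n}$. Let $Z$
be the normal subgroup of $U$ consisting of the elements whose
centralizer is open. By Lemma~\ref{abelian}, $U$ has an abelian open
subgroup $A$. Then $Z$ contains $A$ and is a finite union of cosets of
$A$. It follows that both $Z$ and its centralizer $Z'$ in $U$ are open.

Since $U_n$ is open in $U$, the elements of $U_n$ with open centralizer
in $U_n$ are exactly those of $Z\cap U_n$. As $U_n$ and $U$ are
isomorphic topological groups, we obtain $[U_n:Z\cap U_n]=[U:Z]$, and
hence $U=ZU_n$. The elements $x_n$ and $y_n$ are conjugate over $F_0$,
so $F_n'=z(F_n)$ for some $z\in Z$. Therefore
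\[
\delta_n=[U_n:U_n\cap zU_nz^{-1}]\leq[U_n:U_n\cap Z']\leq[U:Z']
\]
for every $n$. This contradicts $\delta_n\to\infty$.
\end{proof}

We now return to the usual meaning of the word ``field'', and consider
chains that contain a curve of genus at least~$2$. The first step is to
bound the genus of the field generated by a point in terms of its
height.

\begin{lemma}\label{genusbound}
Let $K$ be a function field over $k$, and let $L=K(a,b)$, where
$a,b\in\bP^1(\Kbar)$ and $[L:K]\leq D$. Then
\[
g(L)\leq2Dg(K)+D(\deg_La+\deg_Lb)+D^2.
\]
\end{lemma}

\begin{proof}
We have $[L:K(a)]\,g(K(a))\leq Dg(K)+D\deg_La$. This is clear if $a$ is
constant, and otherwise it follows from \eqref{Cast} for the compositum
of $K$ and $k(a)$. The same holds for $b$. Now apply \eqref{Cast} to the
compositum $L$ of $K(a)$ and $K(b)$.
\end{proof}

Theorem~\ref{SK} is false for isotrivial curves, because Frobenius
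produces points of unbounded height. The next lemma confines this
difficulty to isotrivial maps.

\begin{lemma}\label{isotrivial}
Let $K$ be a function field over $k$, let $\varphi\in K(x)$, and let
$(C_n)$ be a chain for $\varphi$ over $\Kbar$. Suppose that $C_n$ is
isotrivial of genus at least~$2$ for all $n\geq m$. Then $\varphi$ is
isotrivial.
\end{lemma}

\begin{proof}
Fix a place $v$ of $K/k$. By Theorem~\ref{Baker}, it suffices to show
that $\varphi$ has potentially good reduction at $v$.

For $n\geq m$, let $X_n$ be the Berkovich analytification over $\bC_v$
of the normalization of $C_n$. This normalization comes from $k$, so it
has good reduction. Consequently $X_n$ has exactly one type~II point
$\eta_n$ whose residue curve has positive genus
\cite[Section~4.3]{Berkovich}. Any preimage of $\eta_m$ under the finite
map $X_n\to X_m$ is a type~II point whose residue curve covers that of
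$\eta_m$. So $\eta_n$ is the only preimage. The local degree of
$X_n\to X_m$ at $\eta_n$ is therefore the full degree
$d^{n-m}\delta_n/\delta_m$.

Put $\zeta_n=x_n(\eta_n)$. These are type~II points with
$\varphi(\zeta_{n+1})=\zeta_n$. The map $\varphi^{n-m}\circ x_n$ factors
through $X_n\to X_m$, local degrees are multiplicative, and the local
degree of $x_n$ at $\eta_n$ is at most $\delta_n$. Hence
\[
\prod_{j=m+1}^n\frac{\deg_{\zeta_j}\varphi}{d}
=\frac{\deg_{\zeta_n}\varphi^{n-m}}{d^{n-m}}\geq\frac1{\delta_m}
\qquad\text{for all $n>m$.}
\]
Each factor is either $1$ or at most $1-1/d$. There is thus an $n\geq m$
such that $\deg_{\zeta_j}\varphi=d$ for all $j>n$. For this $n$ we have
\[
d^{-j}(\varphi^j)^*[\zeta_n]=[\zeta_{n+j}]\qquad\text{for all $j\geq0$.}
\]
On a compact Hausdorff space, a weak limit of Dirac masses is a Dirac
mass. Theorem~\ref{FRL} now shows that $\varphi$ has potentially good
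reduction at $v$.
\end{proof}

\begin{proposition}\label{highchain}
Let $K$ be a function field over $k$, let $\varphi\in K(x)$, and let
$(C_n)$ be a chain for $\varphi$ over $\Kbar$ that contains a curve of
genus at least~$2$. Let $D\geq1$, and for each $n$ let
$P_n\in C_n(\Kbar)$ be a point of degree at most $D$. Then the heights
$h(P_n)$ are bounded.
\end{proposition}

\begin{proof}
We are free to replace $K$ by a finite extension. Write $L_n=K(P_n)$.

Suppose first that some $C_m$ has genus at least~$2$ and is not
isotrivial. We may assume that $C_m$, its smooth model $X$, and the map
$X\to C_m$ are defined over $K$. For $n\geq m$, put
$Q_n=(\varphi\times\varphi)^{n-m}(P_n)\in C_m(L_n)$. Either $Q_n$ is one
of the finitely many singular points of $C_m$, or it lifts to $X(L_n)$.
Theorem~\ref{SK}, applied to the two coordinate functions, and
Lemma~\ref{genusbound} give
\[
h(Q_n)\leq c_1\bigl(g(L_n)+1\bigr)\leq c_2\bigl(h(P_n)+1\bigr),
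\]
with $c_1$ and $c_2$ independent of $n$. On the other hand,
\eqref{tele} gives
\[
h(Q_n)\geq d^{n-m}\bigl(h(P_n)-2c_\varphi\bigr).
\]
Once $d^{n-m}\geq2c_2$, these inequalities imply
$h(P_n)\leq4c_\varphi+1$.

In the remaining case, choose $m$ with $g(C_m)\geq2$. For all $n\geq m$,
the curve $C_n$ has genus at least~$2$ and is isotrivial. By
Lemma~\ref{isotrivial}, after enlarging $K$ and changing coordinates we
may assume that $\varphi\in k(x)$. The change of coordinates alters
heights by a bounded amount. Each $C_n$ is a component of the curve
$\varphi^n(x)=\varphi^n(y)$, so it is now defined over $k$.

Fix $t\in K\smallsetminus k$ and put $\gamma=D\,[K:k(t)]$. Suppose that
$n\geq m$ and that $P_n\notin C_n(k)$. Then $P_n$ defines an embedding
of $k(C_n)$ in $L_n$. Since $[L_n:k(t)]\leq\gamma$, and since the
gonality of a curve is at most that of any curve dominating it
\cite[Proposition~A.1]{Poonen}, there is a function $u\in k(C_n)$ with
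$[k(C_n):k(u)]\leq\gamma$. Apply Lemma~\ref{genusbound} to the extension
$k(u,x_n,y_n)/k(u)$. Together with \eqref{RH} and \eqref{degrees}, it
gives
\[
q^{n-m}\frac{\delta_n}{\delta_m}<g(C_n)\leq2\gamma\delta_n+\gamma^2.
\]
Thus $q^{n-m}<\delta_m(2\gamma+\gamma^2)$. As $q\geq2$, this bounds $n$.
For all larger $n$ we have $P_n\in C_n(k)$, and so $h(P_n)=0$.
\end{proof}

The two propositions combine with the Northcott property to give
cancellation.

\begin{proof}[Proof of Theorem~\ref{cancel}]
We may assume that $\deg\varphi\geq2$ and that $K$ is infinite. Put
$\Phi=\varphi\times\varphi$, and let $h=h_1+\dots+h_r$ be the height of
Section~\ref{terminology}. Suppose that the theorem fails. Then there
are points of degree at most $D$ with arbitrarily large merging time.
Applying $\Phi$ lowers a positive merging time by one and does not
increase the degree, so every merging time occurs.

Let $\cC_n$ be the set of irreducible components of $\Phi^{-n}(\Delta)$
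over $\Kbar$ that contain a point of degree at most $D$ with merging
time exactly $n$. These sets are finite and nonempty, and $\Phi$ maps
$\cC_{n+1}$ into $\cC_n$. Their inverse limit is therefore nonempty. We
obtain a chain $(C_n)$ and points $P_n\in C_n(\Kbar)$ of degree at most
$D$ such that $P_n$ has merging time $n$. The $P_n$ are distinct, so the
Northcott property gives
\begin{equation}\label{unbounded}
h(P_n)\to\infty.
\end{equation}

\begin{claim}\label{grow}
We have $\delta_m\to\infty$ as $m\to\infty$.
\end{claim}

We first bound the degree of a field of definition of $C_m$. Choose $e$
with $p^e\geq D$, and put $K'=K^{1/p^e}$. This is a finite extension of
$K$, and every point of degree at most $D$ over $K$ is separable over
$K'$. By \eqref{tele} and \eqref{unbounded}, the points
$\Phi^{n-m}(P_n)$ with $n\geq m$ form an infinite subset of $C_m$. Hence
$C_m$ is defined over the separable closure of $K'$. One of these
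points, say $Q$, lies on none of the finitely many other conjugates of
$C_m$ over $K'$. Any automorphism over $K'$ that fixes $Q$ then fixes
$C_m$. So $C_m$ is defined over $K'(Q)$, which has degree at most $D$
over $K'$.

Now fix $\delta\geq1$, and fix distinct elements $z_i\in K$ for
$0\leq i\leq2\delta^2$. If $\delta_m\leq\delta$, choose points
$w_i\in\bP^1(\Kbar)$ with $(z_i,w_i)\in C_m$. By the previous paragraph,
$[K'(w_i):K']\leq D\delta$. Since $\varphi^m(w_i)=\varphi^m(z_i)$, we
also have $h(w_i)\leq h(z_i)+2c_\varphi$ by \eqref{tele}. The tuple
$(w_i)_i$ therefore lies in a finite set independent of $m$. It
determines $C_m$, because two distinct irreducible curves of bidegree at
most $(\delta,\delta)$ have at most $2\delta^2$ points in common. The
curves $C_m$ are distinct, so $\delta_m\leq\delta$ for only finitely
many $m$. This proves Claim~\ref{grow}.

By Proposition~\ref{lowchain}, applied over the algebraically closed
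field $\Kbar$, some curve in the chain has genus at least~$2$. For each
$j$, Proposition~\ref{highchain}, applied to the function field $Kk_j$
over $k_j$, then shows that $h_j(P_n)$ is bounded. This contradicts
\eqref{unbounded}.
\end{proof}

Finally, we pass from the diagonal to an arbitrary invariant subvariety.
The idea is that a point whose orbit enters $Y$ must merge with a point
of $Y$ of bounded degree, unless its orbit enters a smaller invariant
subset. In contrast with \cite{Zhong}, no classification of invariant
subvarieties is needed.

\begin{proof}[Proof of Theorem~\ref{preimages}]
We argue by induction on $\dim Y$, the case $Y=\varnothing$ being
trivial. We may replace $K$ by a finite extension and, since $Y$ is
invariant, we may replace $\Phi$ by an iterate.

Let $H_i$ be the class of a fiber of the $i$-th projection. The class
$\Phi^*H_i$ is a nonnegative combination of the $H_j$ with square zero,
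so it is a multiple of a single $H_j$. Thus each coordinate of $\Phi$
depends on only one variable, and by surjectivity each variable is used
once. After passing to an iterate, we may assume that
$\Phi=(\varphi_1,\dots,\varphi_\ell)$ acts coordinatewise, with every
$\varphi_i\in K(x)$ nonconstant.

The closed sets $\Phi^j(Y)$ decrease, so they stabilize, and an orbit
meets $Y$ if and only if it meets their stable value. We may thus assume
that $\Phi(Y)=Y$. Then $\Phi$ permutes the geometric components of $Y$.
After enlarging $K$, iterating, and treating the components one at a
time, we may assume that $Y$ is geometrically irreducible.

Choose a coordinate projection $\pi:(\bP^1)^\ell\to Z=(\bP^1)^{\dim Y}$
whose restriction to $Y$ is surjective and generically finite. Then
$\pi\circ\Phi=\Psi\circ\pi$ for a finite flat endomorphism $\Psi$ of
$Z$. Let $Y_1$ be the set of points of $Y$ that are not isolated in
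their fiber of $\pi|_Y$. This is a proper closed subset of $Y$, and it
is invariant because $\Phi$ is finite. By the inductive hypothesis, we
need only consider points whose orbit misses $Y_1$. The morphism
$Y\smallsetminus Y_1\to Z$ is quasi-finite, so by Zariski's Main Theorem
there is an integer $c$ such that
\begin{equation}\label{quasifinite}
[K(y):K(\pi(y))]\leq c
\qquad\text{for all $y\in(Y\smallsetminus Y_1)(\Kbar)$.}
\end{equation}

For $j\geq0$, consider the irreducible closed set
\[
W_j=\{(\pi(y),\Phi^j(y)):y\in Y\}\subseteq Z\times Y,
\]
and let $\nu_j$ be the number of geometric points in a general fiber of
$W_j\to Z$. Since $W_{j+1}$ is the image of $W_j$ under
$\mathrm{id}\times\Phi$, we have $\nu_{j+1}\leq\nu_j$. Fix $e$ such that
$\nu_j=\nu_e$ for all $j\geq e$.

\begin{claim}\label{cartesian}
For every $n\geq0$, we have
\[
W_{e+n}=\{(z,y)\in Z\times Y:(\Psi^n(z),y)\in W_e\}.
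\]
\end{claim}

Call the right side $W'$. It contains $W_{e+n}$, because
$\Psi^n\circ\pi=\pi\circ\Phi^n$ and $\Phi^n(Y)\subseteq Y$. The map
$W'\to W_e$ is a base change of the finite flat map $\Psi^n$. Hence
every component of $W'$ dominates $W_e$, and therefore dominates $Z$. A
general fiber of $W'\to Z$ has $\nu_e=\nu_{e+n}$ points, so $W'$ and
$W_{e+n}$ agree over a dense open subset of $Z$. The part of $W'$ over
that subset is dense in $W'$, and $W_{e+n}$ is closed. This proves
Claim~\ref{cartesian}.

Now let $P$ be a point of degree at most $D$ whose orbit misses $Y_1$,
and suppose that $\Phi^n(P)\in Y$. Then
$(\Psi^n(\pi(P)),\Phi^{e+n}(P))\in W_e$. By Claim~\ref{cartesian}, there
is a point $y\in Y(\Kbar)$ such that
\[
\pi(y)=\pi(P)\qquad\text{and}\qquad\Phi^{e+n}(y)=\Phi^{e+n}(P).
\]
Since $Y_1$ is invariant, the second equation shows that $y\notin Y_1$.
The first equation and \eqref{quasifinite} then give
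$[K(P,y):K]\leq cD$. Apply Theorem~\ref{cancel} to each $\varphi_i$ with
the degree bound $cD$, and let $s$ be the largest of the resulting
integers. Then $s$ does not depend on $P$, and
$\Phi^s(P)=\Phi^s(y)\in Y$.
\end{proof}

\section{Applications}\label{apply}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{fibers}]
Let $s$ be given by Theorem~\ref{cancel} for the degree bound $D^2$. Any
two points of $\varphi^{-n}(\alpha)$ of degree at most $D$ have the same
image under $\varphi^s$. All such points therefore lie in one fiber of
$\varphi^s$, and we may take $B=(\deg\varphi)^s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quotients}]
Since $\pi$ is finite and surjective, there is an integer $c$ such that
every $P\in X(\Kbar)$ of degree at most $D$ has a preimage $P'$ of
degree at most $cD$. The set $\pi^{-1}(Y)$ is $\Phi$-invariant, and
$\Psi^n(P)\in Y$ if and only if $\Phi^n(P')\in\pi^{-1}(Y)$. Now apply
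Theorem~\ref{preimages}.
\end{proof}

\subsection{Functional equations}
Theorem~\ref{cancel} has content even for maps defined over a finite
field, since the points $a$ and $b$ may themselves be rational
functions.

\begin{theorem}
Let $\bF$ be a finite field and let $\varphi\in\bF(x)$ be nonconstant.
Then there is an integer $s$ such that, for all $A,B\in\bF(t)$ and all
$n\geq0$,
\[
\varphi^n\circ A=\varphi^n\circ B\quad\Longrightarrow\quad
\varphi^s\circ A=\varphi^s\circ B.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{cancel} with $K=\bF(t)$ and $D=1$.
\end{proof}

Over $\overline{\bF}_p$ this statement fails. For odd $p$, take
$\varphi=x^2$, $A=t$, and $B=\omega t$, where $\omega$ is a root of
unity of order $2^n$. Thus the hypothesis of finite generation cannot be
dropped from Theorem~\ref{cancel}.

\section{Local fields and wild ramification}\label{local}

The proof of \cite[Theorem~3.1]{BMS} shows that cancellation holds on
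$\bP^1(\mathbb Q_p)$ for every map of good reduction. The same paper
gives an endomorphism of $\bP^2$ over $\mathbb Q$ for which cancellation
fails over every completion. In characteristic $p$ this happens already
in dimension one, for a polynomial with good reduction everywhere.

\begin{proposition}\label{counter}
Let $m=p+1$ and $\varphi(x)=x^{mp}-x^m\in\bF_p[x]$, and let $L$ be a
local field of characteristic $p$. For every $a\in L$ with $|a|>1$ and
every $n\geq1$, there is a point $b\in L$ such that $(a,b)$ has merging
time exactly $n$.
\end{proposition}

\begin{proof}
Let $z,u\in L$ with $|z|>1$ and $|u|\leq1$. Since $p\nmid m$, Hensel's
lemma gives $w\in L$ with $w^m=z^m+u$ and $|w-z|=|u|\,|z|^{1-m}<1$. Then
\[
\varphi(w)-\varphi(z)=u^p-u.
\]
Taking $u=1$, we find a point $w\neq z$ with $|w-z|<1$ and
$\varphi(w)=\varphi(z)$. Taking $u=-\sum_{i\geq0}\varepsilon^{p^i}$,
where $|\varepsilon|<1$, we find a point $w$ with $|w-z|<1$ and
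$\varphi(w)=\varphi(z)+\varepsilon$.

Put $a_i=\varphi^i(a)$, so that $|a_i|>1$ for all $i$. The first
construction gives $b_{n-1}\neq a_{n-1}$ with $\varphi(b_{n-1})=a_n$ and
$|b_{n-1}-a_{n-1}|<1$. The second gives, successively for
$i=n-2,\dots,0$, points $b_i\in L$ with $\varphi(b_i)=b_{i+1}$ and
$|b_i-a_i|<1$. Take $b=b_0$.
\end{proof}

Thus, for this polynomial and any global function field $K$ of
characteristic $p$, every merging time occurs over every completion of
$K$. By Theorem~\ref{cancel}, only finitely many merging times occur
over $K$ itself.

\section{Further questions}\label{questions}

Our proof uses compactness several times and gives no explicit value for
$s$. In particular, it does not show how $s$ depends on $\varphi$.

\begin{question}
Can the integer $s$ in Theorem~\ref{cancel} be chosen to depend only on
$K$, $D$, and $\deg\varphi$?
\end{question}

For additive $\varphi$ and $b=0$, a positive answer would bound the
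$T$-power torsion of Drinfeld $\bF_p[T]$-modules over $K$ in terms of
their rank.

The Cancellation Conjecture remains open for general endomorphisms of
$\bP^2$ over number fields, and we do not know the answer in
characteristic $p$ either.

\begin{question}
Does Theorem~\ref{cancel} hold for every surjective endomorphism of
$\bP^\ell$ over a finitely generated field of characteristic $p$?
\end{question}

Corollary~\ref{quotients}, applied to the diagonal of
$\bP^\ell\times\bP^\ell$, gives a positive answer for finite quotients
of coordinatewise maps. In general, the components of the preimages of
the diagonal have dimension $\ell$, and one would need substitutes in
that dimension for both Theorem~\ref{SK} and Lemma~\ref{hull}.

\end{document}
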